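\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\g}{\mathbb{G}}
\newcommand{\Irr}{\mathrm{Irr}(\g)}
\newcommand{\Pol}{\mathrm{Pol}(\g)}
\newcommand{\FN}{\widehat{\mathbb{F}_N}}

\begin{document}

\title[Sharp Sobolev embeddings on compact quantum groups]{An elementary proof of sharp Sobolev embedding properties on compact matrix quantum groups of Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Youn's sharp Sobolev embedding theorem for duals of polynomially growing discrete quantum groups, duals of free groups and the free quantum groups $O_N^+,S_N^+$. On every compact matrix quantum group of Kac type, the Sobolev inequality turns out to be equivalent to an $L^2$--$L^\infty$ estimate on balls. One implication comes from a truncation and the other from repeated squaring, without interpolation spaces or semigroups. In the case of polynomial growth, this also removes the additional hypotheses under which sharpness was obtained.
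\end{abstract}

\maketitle

\section{Introduction}

The Sobolev embedding theorem on the torus $\mathbb{T}^d$ says that, for $1<p\leq 2$,
\begin{equation}
\Big(\sum_{m\in\mathbb{Z}^d}\frac{|\widehat f(m)|^2}{(1+|m|)^{d(\frac2p-1)}}\Big)^{\frac12}\lesssim\norm{f}_{L^p(\mathbb{T}^d)}.
\end{equation}
For $p<2$ the dimension $d$ cannot be replaced by a smaller number, and connected compact Lie groups behave in the same way. On a compact matrix quantum group $\g$ of Kac type, the corresponding problem is to find the exponents $s$ for which
\begin{equation}\label{Sob}
\Big(\sum_{\alpha\in\Irr}\frac{n_\alpha}{(1+|\alpha|)^{s(\frac2p-1)}}\norm{\widehat f(\alpha)}_{HS}^2\Big)^{\frac12}\leq K\norm{f}_{L^p(\g)}\quad\text{for all }f\in L^p(\g).
\end{equation}
At $p=2$ this is the Plancherel identity for every $s$, so let $1<p<2$. Put $b_k=\sum_{|\alpha|\leq k}n_\alpha^2$. We will prove the following statements, which contain the main theorem of Youn \cite{Yo18}.
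\begin{enumerate}
\item[(A)] (Corollary \ref{cor-poly}) If $b_k\lesssim(1+k)^\gamma$ with $\gamma>0$, then \eqref{Sob} holds for $s\geq\gamma$. If $b_k\approx(1+k)^\gamma$, it holds only for these $s$.
\item[(B)] (Corollary \ref{cor-rd}) If $\widehat\g$ has the rapid decay property with exponent $\beta$, then \eqref{Sob} holds for $s\geq2\beta+1$.
\item[(C)] (Theorem \ref{thm-free}) If $\g$ is $\FN$, $O_{N+1}^+$ or $S_{N+3}^+$ with $N\geq2$, then \eqref{Sob} holds if and only if $s\geq3$.
\end{enumerate}

The inequality in (A) is a case of the multiplier theorem of \cite{AMR18}, which has a shorter proof through Lorentz spaces \cite{Zh22}. In \cite[Corollaries 3.4 and 3.6]{Yo18} its sharpness is proved by two different methods, one assuming a suitable Markov semigroup and the other a lower bound for the growth of spheres. We need neither assumption. Statement (B) is obtained in \cite{Yo18} by complex interpolation between a sharpened Hausdorff--Young inequality and the Hardy--Littlewood inequality of \cite{Yo18a}. Sharpness in (C) rests there on Markov semigroups, on Xiong's noncommutative version \cite{Xi17} of Varopoulos' theorem \cite{Va85}, on Nica's norm estimates \cite{Ni17}, and on a transference to $SU(2)$ and $SO(3)$. For free groups and $s>3$, a direct dyadic argument appears in \cite{Ya26}, but its geometric series diverges at $s=3$.

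Our proof replaces these tools by one equivalence (Theorem \ref{thm-main}): inequality \eqref{Sob} holds if and only if
\begin{equation}\label{ball-intro}
\norm{f}_{L^\infty(\g)}\lesssim(1+k)^{\frac s2}\norm{f}_{L^2(\g)}\quad\text{whenever }\widehat f\text{ is supported in }\{|\alpha|\leq k\}.
\end{equation}
The proof uses the spectral theorem for the single operator $|f|$ and H\"older's inequality. The positive parts of (A)--(C) then follow from the Cauchy--Schwarz inequality, and sharpness follows by testing \eqref{ball-intro} on one explicit sequence. As in \cite{Yo18}, we quote the rapid decay property and the fusion rules of the examples in (C).

The techniques have classical origins. For groups, \eqref{ball-intro} is the ball form of rapid decay considered in \cite{Ni10}. Our truncation is the one used in the Marcinkiewicz theorem. It is dual to the frequency splitting of Chemin and Xu \cite{CX97} and of Rumin \cite{Ru09}, who derives Sobolev inequalities on measure spaces from bounds on spectral projections. The converse combines Moser's iteration \cite{Mo61} with the power trick for Nikolskii inequalities (see \cite{NW78}). Such a converse is not expected for general operators without a semigroup assumption \cite[Section 2]{Ru09}. The point here is that the powers of $f^*f$ have controlled Fourier support, and this takes the place of the semigroup.

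Lastly, Section \ref{sec-semigroup} recovers the $L^p$--$L^q$ and ultracontractive forms of the theorem given in \cite{Yo18}. It is not needed for (A)--(C). The side results of \cite{Yo18} on Hausdorff--Young inequalities, Hardy--Littlewood inequalities and rapid decay degrees are neither used nor reproved.

\section{Preliminaries}

\subsection{Compact matrix quantum groups and Fourier series}

Throughout, $\g$ is a compact matrix quantum group of Kac type with generating unitary representation $w$ and Haar trace $h$ \cite{Wo87}. We write $\norm{f}_p=h(|f|^p)^{1/p}$ for the norm of $L^p(\g)$ and $\norm{f}_\infty$ for the operator norm of $L^\infty(\g)$; see \cite{PX03}. For $f\in L^\infty(\g)$ we have $\norm{f}_p\to\norm{f}_\infty$ as $p\to\infty$.

Let $u^\alpha=(u^\alpha_{i,j})_{i,j=1}^{n_\alpha}$, $\alpha\in\Irr$, be the irreducible unitary representations and $\chi_\alpha=\sum_iu^\alpha_{i,i}$ their characters. The elements $\sqrt{n_\alpha}\,u^\alpha_{i,j}$ form an orthonormal basis of $L^2(\g)$. They span a $*$-algebra $\Pol$, which is dense in $L^p(\g)$ for $p<\infty$. The counit $\varepsilon:u^\alpha_{i,j}\mapsto\delta_{i,j}$ is multiplicative on $\Pol$.

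The length $|\alpha|$ is the least $k\geq0$ such that $u^\alpha$ is contained in $w^{\otimes k}$. Let $H_k$ be the finite dimensional span of the $u^\alpha_{i,j}$ with $|\alpha|=k$, and let $f_k$ be the orthogonal projection of $f$ onto $H_k$. The map $f\mapsto f_k$ extends continuously to $L^1(\g)$. With $\widehat f(\alpha)_{i,j}=h((u^\alpha_{j,i})^*f)$ we have $\norm{f_k}_2^2=\sum_{|\alpha|=k}n_\alpha\norm{\widehat f(\alpha)}_{HS}^2$, so \eqref{Sob} reads
\begin{equation}\label{Sob2}
\sum_{k\geq0}(1+k)^{-s(\frac2p-1)}\norm{f_k}_2^2\leq K^2\norm{f}_p^2.
\end{equation}
It suffices to check this on $\Pol$, since each partial sum is continuous on $L^p(\g)$. The inequality becomes weaker as $s$ increases, so we only consider $s>0$.

\subsection{Balls and the rapid decay property}

For real $r>0$ put $V_r=\bigoplus_{1+k\leq r}H_k$, and let $P_r$ be the orthogonal projection onto $V_r$. By the definition of the length, $V_rV_{r'}\subseteq V_{r+r'}$. Let $c\geq1$ bound the lengths of the irreducible components of $\overline w$. Then $V_r^*\subseteq V_{cr}$, and therefore
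\begin{equation}\label{power}
|f|^m=(f^*f)^{\frac m2}\in V_{cmr}\quad\text{for all }f\in V_r\text{ and even }m\geq2.
\end{equation}

We say that $\widehat\g$ has the \emph{rapid decay property with exponent} $\beta\geq0$ if
\begin{equation}\label{RD}
\norm{f}_\infty\lesssim(1+k)^\beta\norm{f}_2\quad\text{for all }k\geq0\text{ and }f\in H_k.
\end{equation}

\subsection{Examples}\label{sec-ex}

For the dual $\FN$ of a free group, the irreducible representations are the unitaries $\lambda_g$ and $|g|$ is the word length. Put $d=2N-1$ and $\sigma_k=\sum_{|g|=k}\lambda_g$. Counting reduced words gives $\norm{\sigma_k}_2^2=(d+1)d^{k-1}$ for $k\geq1$, and
\begin{equation}\label{fusionF}
\sigma_1^2=\sigma_2+(d+1),\qquad\sigma_1\sigma_k=\sigma_{k+1}+d\sigma_{k-1}\quad(k\geq2).
\end{equation}

For $O_N^+$ with $N\geq2$ and $S_N^+$ with $N\geq4$, there is exactly one irreducible representation of each length $k\geq0$. Its character $\chi_k$ is self-adjoint, and for $k\geq1$ we have \cite{Ba96,Ba99}
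\begin{equation}\label{fusionQ}
\chi_1\chi_k=\chi_{k-1}+\chi_{k+1}\ \text{ on }O_N^+,\qquad\chi_1\chi_k=\chi_{k-1}+\chi_k+\chi_{k+1}\ \text{ on }S_N^+.
\end{equation}

Inequality \eqref{RD} holds with $\beta=1$ for $\FN$ \cite[Lemma 1.4]{Ha79}, for $O_N^+$ with $N\geq3$ \cite[Section 4]{Ve07}, and for $S_N^+$ with $N\geq5$ \cite[Theorem 4.10]{Br13}.

\section{Sobolev embedding properties and norm estimates on balls}

\begin{theorem}\label{thm-main}
Let $\g$ be a compact matrix quantum group of Kac type and $s>0$. The following are equivalent:
\begin{enumerate}
\item There is $C\geq1$ such that $\norm{f}_\infty\leq Cr^{\frac s2}\norm{f}_2$ for all $r>0$ and $f\in V_r$.
\item Inequality \eqref{Sob} holds for every $1<p<2$, with some $K=K(p)$.
\item Inequality \eqref{Sob} holds for some $1<p<2$ and some $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). For $g\in L^\infty(\g)$ we have $\norm{P_rg}_2^2=h((P_rg)^*g)\leq\norm{P_rg}_\infty\norm{g}_1$, so (1) gives
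\begin{equation}\label{12}
\norm{P_rg}_2\leq Cr^{\frac s2}\norm{g}_1.
\end{equation}
Let $f\in\Pol$ with $\norm{f}_p=1$. For $t>0$ put $E=1_{(t,\infty)}(|f|)$ and $r=t^{p/s}$. Then $\norm{fE}_1=h(|f|E)\leq t^{1-p}$, and hence $r^s\norm{fE}_1^2\leq t\,h(|f|E)$. We apply \eqref{12} to $fE$ and the $L^2$-contractivity of $P_r$ to $f(1-E)$:
\[
\sum_{k:\,(1+k)^{s/p}\leq t}\norm{f_k}_2^2=\norm{P_rf}_2^2\leq2C^2\,t\,h(|f|E)+2h(|f|^2(1-E))\leq2C^2\,h\big(\min\{t|f|,|f|^2\}\big).
\]
Now integrate over $(0,\infty)$ against $(2-p)t^{p-3}\,dt$. Since
\[
(2-p)\int_x^\infty t^{p-3}\,dt=x^{p-2},\qquad(2-p)\int_0^\infty\min\{tx,x^2\}\,t^{p-3}\,dt=\frac{x^p}{p-1}
\]
for $x>0$, we obtain
\[
\sum_{k\geq0}(1+k)^{-s(\frac2p-1)}\norm{f_k}_2^2\leq\frac{2C^2}{p-1}\,h(|f|^p)=\frac{2C^2}{p-1}.
\]

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1). Put $\theta=\frac2p-1\in(0,1)$. For $g\in V_r$, \eqref{Sob2} and H\"older's inequality give
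\[
r^{-\frac{s\theta}2}\norm{g}_2\leq K\norm{g}_p\leq K\norm{g}_1^\theta\norm{g}_2^{1-\theta},\quad\text{so}\quad\norm{g}_2\leq K^{\frac1\theta}r^{\frac s2}\norm{g}_1.
\]
Let $f\in V_r$. By \eqref{power}, the last inequality applies to $g=|f|^m$ for even $m$, with $cmr$ in place of $r$. It becomes
\[
\norm{f}_{2m}\leq\big(K^{\frac1\theta}(cmr)^{\frac s2}\big)^{\frac1m}\norm{f}_m.
\]
Use this successively for $m=2,4,8,\dots$. As $\sum_{j\geq1}2^{-j}=1$ and $\sum_{j\geq1}j2^{-j}=2$, the limit is $\norm{f}_\infty\leq K^{\frac1\theta}(4cr)^{\frac s2}\norm{f}_2$.
\end{proof}

\section{Sharpness under polynomial growth}

Here the counit detects the best constant on each ball. The limit in the proof below is the usual way to obtain amenability from slow growth; compare \cite{BV09}.

\begin{corollary}\label{cor-poly}
Suppose that $b_k$ is bounded by a polynomial in $k$, and let $1<p<2$. Then \eqref{Sob} holds if and only if $b_k\lesssim(1+k)^s$. In particular, if $b_k\approx(1+k)^\gamma$ with $\gamma>0$, then \eqref{Sob} holds if and only if $s\geq\gamma$.
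\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, it is enough to show that the supremum of $\norm{f}_\infty/\norm{f}_2$ over $V_{k+1}$ is $\sqrt{b_k}$. The orthonormal basis $(\xi_l)=(\sqrt{n_\alpha}\,u^\alpha_{i,j})_{|\alpha|\leq k}$ of $V_{k+1}$ satisfies $\sum_l\xi_l\xi_l^*=b_k1$ and $\sum_l|\varepsilon(\xi_l)|^2=b_k$. So the Cauchy--Schwarz inequality yields
\[
\norm{f}_\infty\leq\sqrt{b_k}\norm{f}_2\quad\text{and}\quad|\varepsilon(f)|\leq\sqrt{b_k}\norm{f}_2\quad\text{for all }f\in V_{k+1}.
\]
Take $D=\sum_{|\alpha|\leq k}n_\alpha\chi_\alpha$, for which $\norm{D}_2^2=\varepsilon(D)=b_k$. Since $D^m\in V_{mk+1}$, we have $b_k^m=\varepsilon(D^m)\leq\sqrt{b_{mk}}\norm{D}_\infty^m$. Taking $m$-th roots and letting $m\to\infty$ gives $\norm{D}_\infty\geq b_k=\sqrt{b_k}\norm{D}_2$.
\end{proof}

\begin{example}
The hypotheses of \cite[Corollary 3.4]{Yo18} include $b_k\approx(1+k)^\gamma$. Those of \cite[Corollary 3.6]{Yo18} are $b_k\lesssim(1+k)^\gamma$ and $b_k-b_{k-1}\gtrsim(1+k)^{\gamma-1}$, which imply it. So both cases are covered. For $O_2^+$ and $S_4^+$ we have $n_k=k+1$ and $n_k=2k+1$ respectively, and the optimal exponent is $3$.
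\end{example}

\section{The rapid decay property and sharpness for $\FN,O_N^+,S_N^+$}

\begin{corollary}\label{cor-rd}
If $\widehat\g$ has the rapid decay property with exponent $\beta$, then \eqref{Sob} holds for all $1<p\leq2$ and $s\geq2\beta+1$.
\end{corollary}

\begin{proof}
An element $f\in V_r$ has at most $r$ nonzero components, so
\[
\norm{f}_\infty\lesssim r^\beta\sum_{1+k\leq r}\norm{f_k}_2\leq r^{\beta+\frac12}\norm{f}_2.
\]
Theorem \ref{thm-main} now applies.
\end{proof}

For the lower bound, the three families can be treated together. We replace the counit by evaluation at the edge of a spectrum. For free groups this is the familiar computation with radial functions \cite{Ke59,Co82}.

\begin{theorem}\label{thm-free}
Let $\g$ be $\FN$, $O_{N+1}^+$ or $S_{N+3}^+$ with $N\geq2$, and let $1<p<2$. Then \eqref{Sob} holds if and only if $s\geq3$.
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{cor-rd} with $\beta=1$. For necessity, define $e_k\in H_k$ for $k\geq1$ and a self-adjoint element $x$ by the table below. The last column comes from \eqref{fusionF} and \eqref{fusionQ}.
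\[
\begin{array}{c|c|c|c}
\g&e_k&x&e_2\\ \hline
\FN&d^{-k/2}\sigma_k&e_1&xe_1-1-\frac1d\\
O_{N+1}^+&\chi_k&e_1&xe_1-1\\
S_{N+3}^+&\chi_k&e_1-1&xe_1-1
\end{array}
\]
In each case $1\leq\norm{e_k}_2^2\leq2$ and
\begin{equation}\label{rec}
xe_k=e_{k-1}+e_{k+1}\quad(k\geq2).
\end{equation}
In particular, every $e_k$ is a polynomial in $x$. Put $v_n=e_1+\dots+e_n\in V_{n+1}$, so that $n\leq\norm{v_n}_2^2\leq2n$. By \eqref{rec},
\[
(x-2)v_n=(x-2)e_1+e_1-e_2-e_n+e_{n+1}.
\]
This is bounded in $L^2(\g)$ while $\norm{v_n}_2\to\infty$, so $2$ lies in the spectrum of $x$. Let $\varphi$ be the character of $C^*(1,x)\subseteq L^\infty(\g)$ with $\varphi(x)=2$.

By \eqref{rec}, $(\varphi(e_k))_{k\geq1}$ is an arithmetic progression. Its first two terms are $(2,3-\frac1d)$, $(2,3)$ and $(3,5)$ in the three cases. Since $d\geq3$, we get $\varphi(e_k)\geq k/2$. Therefore
\[
\norm{v_n}_\infty\geq\varphi(v_n)\geq\frac{n^2}4\geq\frac{n^{3/2}}{4\sqrt2}\norm{v_n}_2,
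\]
and Theorem \ref{thm-main} shows that \eqref{Sob} forces $s\geq3$.
\end{proof}

This completes the proof of (A)--(C).

\section{Semigroups and $L^p$--$L^q$ embeddings}\label{sec-semigroup}

Suppose now that $(T_t)_{t>0}=(e^{tL})_{t>0}$ is a semigroup of normal unital positive maps on $L^\infty(\g)$ with $h(T_t(f)g)=h(fT_t(g))$. Suppose also that $A=1-L$ satisfies
\begin{equation}\label{gen}
Au^\alpha_{i,j}=a_\alpha u^\alpha_{i,j},\qquad a^{-1}(1+|\alpha|)\leq a_\alpha\leq a(1+|\alpha|)
\end{equation}
for some $a\geq1$. These conditions hold for the standard semigroups considered in \cite{Yo18}. Put $S_t=e^{-tA}$.

The equivalence of (2), (3) and (4) below is due to Xiong \cite{Xi17}. We include a direct argument. Its main step adapts the layer cake proof of the Hardy--Littlewood--Sobolev inequality in \cite[Theorem 4.3]{LL01}.

\begin{theorem}\label{thm-semigroup}
For $s>0$ the following are equivalent:
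\begin{enumerate}
\item The conditions of Theorem \ref{thm-main} hold.
\item $\norm{S_tf}_\infty\lesssim t^{-\frac s2}\norm{f}_2$ for all $t>0$ and $f\in L^2(\g)$.
\item $A^{-s(\frac1p-\frac1q)}:L^p(\g)\to L^q(\g)$ is bounded for all $1<p<q<\infty$.
\item $A^{-s(\frac1p-\frac1q)}:L^p(\g)\to L^q(\g)$ is bounded for some $1<p<q<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality, (2) is equivalent to $\norm{S_tf}_2\lesssim t^{-s/2}\norm{f}_1$. Write $\delta=\frac1p-\frac1q\in(0,1)$.

(1) $\Rightarrow$ (2). By \eqref{gen} and \eqref{12},
\[
\norm{S_tf}_2^2\leq\sum_{k\geq0}e^{-\frac{2t(1+k)}a}\norm{f_k}_2^2=\int_0^\infty e^{-y}\norm{P_{\frac{ay}{2t}}f}_2^2\,dy\lesssim t^{-s}\norm{f}_1^2.
\]

(2) $\Rightarrow$ (3). Let $E,F$ be nonzero projections with traces $\mu,\nu$. Positivity and symmetry give $0\leq h(FS_tE)\leq\min\{\mu,\nu\}$. Moreover, $h(FS_tE)=h(S_{t/2}(F)S_{t/2}(E))\lesssim t^{-s}\mu\nu$. Split the integral $A^{-s\delta}=\Gamma(s\delta)^{-1}\int_0^\infty t^{s\delta-1}S_t\,dt$ at $t=\nu^{1/s}$, or at $t=\mu^{1/s}$. This gives
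\[
0\leq h(FA^{-s\delta}E)\lesssim\min\{\mu\nu^\delta,\mu^\delta\nu\}.
\]
It suffices to bound $h(gA^{-s\delta}f)$ for positive $f,g\in L^\infty(\g)$ with $\norm{f}_p=\norm{g}_{q'}=1$, because every element is a combination of four positive ones of no larger norm. Put $\mu(x)=h(1_{(x,\infty)}(f))\leq x^{-p}$ and $\nu(y)=h(1_{(y,\infty)}(g))\leq y^{-q'}$. Since $f=\int_0^\infty1_{(x,\infty)}(f)\,dx$, and likewise for $g$,
\[
h(gA^{-s\delta}f)\lesssim\iint_{y^{q'}\leq x^p}\mu(x)\,y^{-q'\delta}\,dy\,dx+\iint_{x^p\leq y^{q'}}x^{-p\delta}\,\nu(y)\,dx\,dy.
\]
We have $1-q'\delta=q'/p'>0$, so the first integral is
\[
\frac{p'}{q'}\int_0^\infty\mu(x)x^{p-1}\,dx=\frac{p'}{pq'}.
\]
In the same way, the second one is $q/(pq')$.

(3) $\Rightarrow$ (4) is trivial.

(4) $\Rightarrow$ (1). By symmetry, $A^{-s\delta}$ also maps $L^{q'}(\g)$ to $L^{p'}(\g)$. By the Riesz--Thorin theorem \cite{PX03}, it then maps $L^{p_0}(\g)$ to $L^{p_0'}(\g)$, where $\frac2{p_0}=\frac1p+\frac1{q'}=1+\delta$. Hence
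\[
\sum_{k\geq0}(1+k)^{-s\delta}\norm{f_k}_2^2\lesssim h(f^*A^{-s\delta}f)\lesssim\norm{f}_{p_0}^2\quad\text{for }f\in\Pol,
\]
which is \eqref{Sob2} at $p_0\in(1,2)$.
\end{proof}

\begin{example}
The theorem applies to the Poisson semigroup $\lambda_g\mapsto e^{-t|g|}\lambda_g$ of $\FN$ \cite{Ha79} and to the heat semigroups of $O_{N+1}^+$ and $S_{N+3}^+$ \cite{FHLUZ17}, where $N\geq2$. By Theorem \ref{thm-free}, each of (2)--(4) holds for them exactly when $s\geq3$. In particular, for all $1<p<q<\infty$,
\[
\Big\Vert\sum_{g\in\mathbb{F}_N}\frac{f(g)}{(1+|g|)^{3(\frac1p-\frac1q)}}\lambda_g\Big\Vert_{L^q(\FN)}\lesssim\Big\Vert\sum_{g\in\mathbb{F}_N}f(g)\lambda_g\Big\Vert_{L^p(\FN)},
\]
and $3$ cannot be lowered for any pair $(p,q)$.
\end{example}

\end{document}
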